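\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lie}[1]{\mathsf{L}_{#1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\begin{document}

\title{The exact threshold for classical tensor fields\\ to propagate
without energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{Short title: Threshold for matter without energy}

\begin{abstract}
Soko\l{}owski proved that an identically conserved stress tensor leaves no
equations of motion for at most $d$ scalar fields in $d$ dimensions, or for
one covector field with an analytic first order Lagrangian when $d$ is even.
We solve the problem for every system of tensor fields, every $d\geq3$ and
smooth Lagrangians of any differential order. The answer is decided by the
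number $N$ of field components. For $N\leq d$ we list all the possible field
equations: they are empty, algebraic, inconsistent, or those of the abelian
Chern--Simons theory. For $N>d$, whatever the tensor types, there is a
rational Lagrangian with identically zero stress tensor whose solutions carry
$N-d$ independent free waves, and we find the general Lagrangian near a
generic configuration. Thus matter can propagate without energy if and only
if $N>d$.

We also study stress tensors which vanish only on solutions. For a
nondegenerate system of order $s\geq2$ this requires a stress tensor of order
at least $s+2$ and a spacetime with no Killing vector. This removes the
restriction to special spacetimes from the known result for a vector field,
and extends it to all tensors. A scalar field obeying a wave equation attains
the bound $s+2$.
\end{abstract}

\section{Introduction}

General relativity couples matter to gravity through the variational
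energy--momentum tensor (the stress tensor), and one usually postulates that
this tensor is zero on an open set only if the matter is absent there
\cite{HE}. The Lagrange formalism does not enforce the postulate.
Soko\l{}owski \cite{So} asked which collections of fields can violate it in
the strongest way, by having nontrivial equations of motion and a stress
tensor equal to zero for every configuration. For Lagrangians of first order
in the matter fields he proved that the identity
$\nabla_\nu T^{\mu\nu}\equiv0$ makes the equations empty in two cases: for at
most $d$ scalars, and for one field $A_\mu$ when $d$ is even and the
Lagrangian is analytic in the field strength. For $A_\mu$ in $d=4$ he deduced
that $T^{\mu\nu}$ itself vanishes, and he conjectured the same in higher even
dimensions. His examples, with five scalars or two vectors in $d=4$ and one
vector in $d=3,5$, show that some restriction on the fields is needed. Here
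we determine that restriction exactly.

The setting is as follows. Let $d\geq3$. The matter is a finite collection of
tensor fields with arbitrary index symmetries and trace conditions, and
$\psi_A$, $A=1,\dots,N$, are their independent components. Densities of
integer weight are included; for instance a $(d-1)$-form is a vector density
of weight one. The position of the indices is part of the data, since it
says what is held fixed when the metric is varied. The \emph{jet} of a field
at a point is the list of its components and their partial derivatives
$\psi_{A,I}$, with $I$ a multi-index. A \emph{differential function} is a
smooth function of finitely many jet variables, and $D_\mu$ is the total
derivative.

The Lagrangian density $\cL=\sqrt{-g}\,L$ is a differential function of $g$
and $\psi$, of any order, which is a scalar density under orientation
preserving changes of coordinates. It need only be defined on an invariant
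open set $\cU$ of jets, so roots and quotients are allowed, as in the
examples of \cite{So}. We treat the components of $\cU$ one at a time and so
assume it connected. The Euler operator $\cE^A$ and the stress tensor
$\cT^{\mu\nu}=\sqrt{-g}\,T^{\mu\nu}$ are defined by
\begin{equation}\label{var}
\delta\!\int\cL=\int\Big(\cE^A\,\delta\psi_A
+\tfrac12\cT^{\mu\nu}\delta g_{\mu\nu}\Big)
\end{equation}
for variations of compact support. The sign $\equiv$ means equality at all
jets in the domain. All our statements are local, and no gravitational field
equation is assumed.

Several earlier results bear on the problem. Anderson classified the
divergence-free two-tensors of second order built from a metric and auxiliary
tensor fields \cite{An1}, and showed that in a wide class of theories the
matter equations predetermine the form of the gravitational ones \cite{An2}.
Our Proposition 1 is in the same spirit and serves mainly as a tool. Barbero
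and Villase\~nor found that quadratic actions without a metric have no local
degrees of freedom \cite{BV}. Navarro and Sancho classified the natural
operations on differential forms which are smooth at zero field \cite{NS}.
Particular metric independent theories of many scalars are well known
\cite{So,CEV}. So are stealth configurations, that is, special solutions with
zero stress tensor \cite{AMTZ,KMM}. We borrow the use of scalar invariants as
coordinates from Komar and Bergmann \cite{Ko,BK}; A.~and J.~Navarro recently
used it to construct conserved tensors of the metric which are not
variational \cite{NN}. None of these works classifies the field contents
which admit dynamics without energy.

Our main results are Propositions 2 and 3 of sect.~2, which give this
classification for $N\leq d$ and $N>d$ respectively. Proposition 4 of sect.~3
concerns stress tensors vanishing on all solutions. In sect.~4 we specialize
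to Lagrangians regular at zero field and obtain the vanishing conjectured in
\cite{So}. The Appendix contains the variational identities and a lemma used
throughout.

\section{Tensor fields without energy}

We begin with the meaning of identical conservation.

\head{Proposition 1}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\nabla_\nu T^{\mu\nu}\equiv0$;
\item[(ii)] $\partial\cT^{\mu\nu}/\partial\psi_{A,I}\equiv0$ for all
$|I|\geq0$;
\item[(iii)] $\partial\cE^A/\partial g_{\mu\nu,I}\equiv0$ for all $|I|\geq0$.
\end{itemize}

An identically conserved stress tensor is therefore a purely geometrical
term, like the cosmological one. We call a Lagrangian with these properties
\emph{energy-free}. Every Lagrangian with $T^{\mu\nu}\equiv0$ is of this kind.

Tensor representations of $GL(d)$ are completely reducible. A nontrivial
irreducible representation of $SL(d)$ has dimension at least $d$, with
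equality only for vectors and covectors. Hence a system with $N\leq d$
consists of scalar densities, of one vector density, or of one covector
density, and the following list is exhaustive.

\head{Proposition 2}
Let $N\leq d$ and let $\cL$ be energy-free.
\begin{itemize}
\item[(a)] For $N$ scalars, $\cE\equiv0$.
\item[(b)] For a vector density of any weight, $\cE\equiv0$.
\item[(c)] For a covector density of any weight and $d$ even, $\cE\equiv0$.
\item[(d)] For a covector density $A$ of weight $w$ and $d=2\ell+1$, write
$A\wedge(\ud A)^\ell=\Omega\,\ud^dx$. If $w=0$, then $\cE$ is a constant
multiple of the Euler operator of the Chern--Simons density $\Omega$. If
$w\neq0$, then either $\cE\equiv0$, or $\Omega$ has no zero on $\cU$ and $\cE$
is a nonzero constant multiple of the Euler operator of
$|\Omega|^{1/(1+(\ell+1)w)}$. In the last case there are no solutions.
\item[(e)] For scalar densities $u_1,\dots,u_N$ of weights $w_a$ with
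$w_1\neq0$, put $\varrho=|u_1|^{1/w_1}$ and $\phi_a=u_a\varrho^{-w_a}$. Near
any jet with $u_1\neq0$, $\cE$ is the Euler operator of
$\varrho\,U(\phi_2,\dots,\phi_N)$ for some function $U$. The equations contain
no derivatives anywhere on $\cU$.
\end{itemize}

The only differential equation in the list that has solutions is the
Chern--Simons equation $F^\ell=0$, $F=\ud A$. It has no local degrees of
freedom (cf.~\cite{BGH}): where $F$ has constant rank $2j$, Darboux's theorem
reduces a solution to $\sum_{i\leq j}p_i\,\ud q^i$ by a coordinate change and
a gauge transformation.

For $N>d$ the situation is reversed. By an \emph{invariant} we mean a
differential function of $\psi$ alone which transforms as a scalar. Given
scalars $X^1,\dots,X^d$ with $J=\det(D_\mu X^a)\neq0$, we write
$\partial_a=\partial/\partial X^a$ and $\Box=\eta^{ab}\partial_a\partial_b$,
where $\eta$ is the constant Minkowski matrix.

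\head{Proposition 3}
For any system of tensor fields with $n=N-d>0$ there are invariants
$X^1,\dots,X^d,\Phi_1,\dots,\Phi_n$, rational in the jet variables, with
$J\not\equiv0$ and with the following properties.
\begin{itemize}
\item[(a)] The rational Lagrangian
\begin{equation}\label{wave}
\cL=-\tfrac12J\sum_{j=1}^n\eta^{ab}\,\partial_a\Phi_j\,\partial_b\Phi_j
\end{equation}
has $T^{\mu\nu}\equiv0$ and $\cE\not\equiv0$.
\item[(b)] There are $X_0\in\mathbb R^d$ and constants $c_j$ such that any
$n$ solutions of $\Box f_j=0$, analytic near $X_0$ and with $f_j(X_0)=c_j$,
are realized as $\Phi_j=f_j(X)$ by a local solution $\psi$ of (\ref{wave}).
Different germs $f$ give solutions which are not related by any
diffeomorphism.
\item[(c)] Near any jet at which the $X^a$ are regular and $J\neq0$, the Euler
operators of energy-free Lagrangians are exactly those of the densities $KJ$,
with $K$ an arbitrary smooth invariant.
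\end{itemize}

\noindent Idea of the proofs.\\
Identical conservation means that the action is unchanged when a
diffeomorphism moves the matter and leaves the metric in place. This separates
the two kinds of field. For $N\leq d$ a generic field has a normal form with
many symmetries, and $\cE$ must share them. For $N>d$ the jets outnumber the
coordinate changes, and the resulting invariants supply both coordinates and
wave amplitudes.

\head{I. Proof of Proposition 1}
The reciprocity relation (\ref{recip}) shows that (ii) and (iii) are
equivalent. Assume (i). By the Noether identity (\ref{noether}),
$\int\cE^A\Lie\xi\psi_A=0$ for every metric and every $\xi$ of compact
support. Vary the metric in this equality. Since $\Lie\xi\psi$ does not
contain the metric, (\ref{recip}) gives $\delta_\chi\cT^{\mu\nu}=0$ for
$\chi=\Lie\xi\psi$. Taking $\xi=\partial/\partial x^\alpha$ near a given point
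we get
\[
\sum_I\psi_{A,I\alpha}\,\frac{\partial\cT^{\mu\nu}}{\partial\psi_{A,I}}
\equiv0 .
\]
The variables $\psi_{A,I\alpha}$ of highest order occur only as the displayed
factors, so their coefficients vanish. Descending in $|I|$ we obtain (ii).

Conversely, assume (ii) and (iii). The left side of (\ref{noetherloc}) is then
independent of $\psi$ and the right side is independent of $g$, so both are
constant on jet space. They form a covector density of weight one, which a
dilation multiplies by $\lambda^{d+1}$. The constant is therefore zero.
\hfill$\square$

\head{II. Proof of Proposition 2}
By Proposition 1 and eq.~(\ref{cov}), on any configuration
\begin{equation}\label{sym}
\Lie\xi\psi=0\quad\Longrightarrow\quad\Lie\xi\cE=0 .
\end{equation}
This is a tensorial statement and may be evaluated in any chart. Every jet
belongs to some smooth field, and by continuity it suffices to prove
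$\cE=0$ on a dense set of jets. If the field has weight $w$, then $\cE$ has
the dual index type and weight $1-w$.

We use the normal forms of Pfaff and Darboux \cite[Chap.~II]{BCG}. If a
one-form satisfies $A\wedge(\ud A)^j\neq0$ and $A\wedge(\ud A)^{j+1}=0$ near a
point, it is a nonzero multiple of $\ud z+\sum_{i\leq j}p_i\,\ud q^i$, where
$z,p,q$ are part of a chart centred at the point. For $d=2j+1$ the multiple
can be taken to be $1$. If $d=2\ell$, $A\neq0$ and $(\ud A)^\ell\neq0$, then
$A=\sum_{i\leq\ell}p_i\,\ud q^i$ in a chart in which the point has $q=0$.

\smallskip
(a) This is the argument of \cite{So}. Eq.~(\ref{noetherloc}) reads
$\cE^a\phi_{a,\mu}\equiv0$, and $N\leq d$ gradients are generically
independent.

\smallskip
(b) Let the field be $W^\mu\neq0$ and straighten its direction, so that
$W=f\,\partial/\partial x^1$ with $f>0$. Replacing $x^1$ by $y(x)$ multiplies
$f$ by $(\partial y/\partial x^1)^{1-w}$.

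For $w\neq1$ we can thus make $f=1$. Put $\theta=(d-1)/(1-w)$. The field
\[
\xi=w\theta\,x^1\frac{\partial}{\partial x^1}
+\sum_{j\geq2}x^j\frac{\partial}{\partial x^j}
\]
has divergence $\theta$ and preserves $W$. At the origin (\ref{sym}) gives
$\theta\cE_1=0$ and $d\cdot\cE_j=0$ for $j\geq2$.

For $w=1$ we have generically $\partial f/\partial x^1\neq0$, and we take
$y=f$. Then $W=x^1\partial/\partial x^1$, and the point may be put at
$x^1=c\neq0$, $x^j=0$. If $\zeta$ is any vector field in the variables
$x^2,\dots,x^d$, then
$\xi=\zeta-x^1(\mathrm{div}\,\zeta)\,\partial/\partial x^1$ preserves $W$. The
choices $\zeta=x^j\partial/\partial x^j-x^l\partial/\partial x^l$, with
$j\neq l$ and no summation, give $\cE_j=0$ for $j\geq2$. The choice
$\zeta=(x^2)^2\partial/\partial x^2$ gives $-2c\,\cE_1=0$.

\smallskip
(c) Let $d=2\ell$, $\ell\geq2$. For $w=0$ eq.~(\ref{noetherloc}) becomes
\[
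F_{\alpha\mu}\cE^\mu=A_\alpha\sigma,\qquad\sigma=D_\mu\cE^\mu .
\]
Generically $A=p_i\,\ud q^i$, and then this says
$\cE=-\sigma\,p\cdot\partial_p$. Taking the divergence,
$p\cdot\partial_p\sigma=-(\ell+1)\sigma$. The divergence-free field
$p\cdot\partial_p-q\cdot\partial_q$ preserves $A$, hence also $\cE$ and
$\sigma$. At $q=0$ this gives $p\cdot\partial_p\sigma=0$. Thus $\sigma$ and
$\cE$ vanish at the point.

For $w\neq0$, generically $A=\lambda(\ud z+p_i\,\ud q^i)$ with $i\leq\ell-1$,
in a chart $(t,z,p,q)$. Replacing $t$ by $t'$ multiplies $\lambda$ by
$(\partial t'/\partial t)^{-w}$, so we may assume $\lambda=\pm1$. For any
numbers $a,b,\theta$ with $a+b=-w\theta$ the field
\[
\xi=a\,p\cdot\partial_p+b\,q\cdot\partial_q+(a+b)z\,\partial_z
+(1+\ell w)\theta\,t\,\partial_t
\]
has divergence $\theta$, and $\Lie\xi A=(a+b+w\theta)A=0$. Apply (\ref{sym}) at
the origin. The choice $\theta=0$, $a=1$ removes the $p$ and $q$ components
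of $\cE$. The choice $\theta=1$ gives $\cE^z=0$ and $(\ell+1)w\,\cE^t=0$.

\smallskip
(d) Multiplying $A$ by a function multiplies $A\wedge(\ud A)^\ell$ by its
$(\ell+1)$-th power. Hence $\Omega$ is a density of weight $e=1+(\ell+1)w$,
and $e\neq0$ because $w$ is an integer. Where $\Omega\neq0$ put
$\varrho=|\Omega|^{1/e}$ and $\alpha=\varrho^{-w}A$. Then $\alpha$ is a
one-form and $\alpha\wedge(\ud\alpha)^\ell=\pm\varrho\,\ud^dx$. Let $R$ be its
Reeb field, defined by $\alpha(R)=1$, $i_R\ud\alpha=0$. In a chart with
$\alpha=\ud z+p_i\,\ud q^i$ we have $R=\partial_z$, and the fields
\[
p\cdot\partial_p-q\cdot\partial_q,\qquad\partial_z,\qquad\partial_{q^i},
\qquad\partial_{p_i}-q^i\partial_z
\]
preserve $\alpha$, $\varrho$ and $A$. The first shows that $\cE$ is parallel
to $R$ at the origin, which is an arbitrary point. Therefore
\begin{equation}\label{reeb}
\cE^\mu=f\varrho^{1-w}R^\mu,\qquad f=A_\mu\cE^\mu/\varrho .
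\end{equation}
The others span the tangent space and preserve $f$, so $D_\mu f\equiv0$. By
the Lemma of the Appendix, $f$ is locally constant on jet space. On the other
hand
\[
\delta\!\int\varrho=(\ell+1)\int\varrho\,\delta\alpha(R)
=(\ell+1)\int\big(\varrho^{1-w}R^\mu\delta A_\mu-w\,\delta\varrho\big),
\]
so the Euler operator of $\varrho$ is (\ref{reeb}) with $f=(\ell+1)/e$.

It remains to compare the constants across $\Omega=0$. The jets with
$(\ud A)^\ell=0$ form finitely many submanifolds of codimension at least
three. Their complement $\cU'$ in $\cU$ is therefore connected and dense. On
$\cU'$ the differential of $\Omega$ is nonzero, because $\Omega$ is linear in
the undifferentiated $A_\mu$.

If $w=0$, then $\varrho R$ is, up to sign, the vector density dual to
$F^\ell$. So on $\cU'$ the operator $\cE$ is a smooth multiple of that density.
The multiplier is locally constant on a dense open set, hence constant.

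If $w\neq0$, then $e\geq3$ or $e\leq-1$. The function
$A_\mu\cE^\mu=f|\Omega|^{1/e}$ can then be smooth at a zero of $\Omega$ in
$\cU'$ only if $f=0$ on both sides. If there is such a zero, every component
of $\cU'\setminus\{\Omega=0\}$ is adjacent to one, and $\cE\equiv0$. If there
is none, $f$ is constant and $\Omega$ has a fixed sign on $\cU'$. Being affine
in each jet variable, $\Omega$ is a harmonic polynomial and changes sign near
each of its zeros, so it has no zero in $\cU$. For $f\neq0$ we then have
$A_\mu\cE^\mu\neq0$ everywhere, and there are no solutions.

\smallskip
(e) In the variables $\varrho,\phi_2,\dots,\phi_N$ eq.~(\ref{noetherloc})
reads
\[
\varrho\,D_\mu\cE_\varrho\equiv\sum_{a\geq2}\cE^a\phi_{a,\mu}.
\]
The $N\leq d$ functions $\cE_\varrho,\phi_2,\dots,\phi_N$ thus have linearly
dependent total gradients. By the Lemma their differentials on jet space are
dependent, so locally $\cE_\varrho=U(\phi)$. The same identity now gives
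$\cE^a=\varrho\,\partial U/\partial\phi_a$. The absence of derivatives from
$\cE$ extends to $u_1=0$ by continuity. \hfill$\square$

\head{III. Proof of Proposition 3}
\emph{Coordinates.} The algebraic group of $(r+1)$-jets of coordinate changes
fixing a point acts algebraically on the $r$-jets of $\psi$ there. Let $t_r$ be
the codimension of a generic orbit. Subtracting the dimension of the group
from that of the jet space gives
\begin{equation}\label{count}
t_r\geq N\binom{r+d}{d}-d\binom{r+1+d}{d}
=\Big(n-\frac{d^2}{r+1}\Big)\binom{r+d}{d}.
\end{equation}
By Rosenlicht's theorem \cite{Ro}, the field of rational invariants of an
algebraic action on an irreducible variety has transcendence degree equal to
the codimension of a generic orbit (see \cite{KL} for its use on jets). Our
action is real, so the invariants may be taken real. Consequently, at a
generic $r$-jet the differentials of rational invariants span the
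$t_r$-dimensional annihilator of the orbit.

By (\ref{count}) $t_r\to\infty$. Choose rational invariants $X^1,\dots,X^d$,
of order at most $r_0$, with generically independent differentials. By the
Lemma $J\not\equiv0$, so $J\neq0$ on a dense open set.

\smallskip
\emph{Amplitudes.} For each $r>r_0$ fix a generic $r$-jet $z_r$, at which in
particular $J\neq0$. The symbol at $z_r$ of an invariant $\Phi$ of order at
most $r$ is
\[
\sigma^A_\Phi(k)=\sum_{|I|=r}\frac{\partial\Phi}{\partial\psi_{A,I}}\,k^I ,
\]
a homogeneous polynomial in the covector $k$ with values in $\mathbb R^N$. Let
$S_r$ be the vector space of symbols of the rational invariants regular at
$z_r$. If the symbol is zero, the differential of $\Phi$ at $z_r$ is a
covector on $(r-1)$-jets which annihilates the orbit there. Hence
$\dim S_r\geq t_r-t_{r-1}$.

Suppose that for all $r>r_0$ and all $k$ the values at $k$ of the elements of
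$S_r$ span at most $n-1$ dimensions. Then $S_r$ has rank at most $n-1$ over the
field of rational functions of $k$, so its elements are determined by some
$n-1$ of their components. This gives
$\dim S_r\leq(n-1)\binom{r+d-1}{d-1}$ and, after summation,
\[
t_r\leq t_{r_0}+(n-1)\binom{r+d}{d},
\]
which contradicts (\ref{count}) for large $r$. So there are $r>r_0$, a
covector $k$ and rational invariants $\Phi_1,\dots,\Phi_n$ for which the
vectors $\sigma_{\Phi_j}(k)$ are linearly independent at $z=z_r$.

Put $X_0=X(z)$ and $c_j=\Phi_j(z)$. Let $f_j$ be any functions analytic near
$X_0$ with $f_j(X_0)=c_j$, and consider the equations
\begin{equation}\label{presc}
\Phi_j=f_j(X),\qquad j=1,\dots,n,
\end{equation}
for $\psi$. Take linear coordinates with $k=\ud x^0$. Since $X$ has order less
than $r$, the equations can be solved near $z$ for the $r$-th $x^0$-derivatives
of $n$ of the components of $\psi$. Take the other $d$ components and the
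Cauchy data from a polynomial field with jet $z$. The Cauchy--Kovalevskaya
theorem yields an analytic solution of (\ref{presc}) with $r$-jet $z$.

\smallskip
\emph{Parts (a) and (b).} The density (\ref{wave}) contains no metric, so
$T^{\mu\nu}\equiv0$. In the chart $X$ its integral is, up to orientation, the
flat action of $n$ massless scalars. The variation of $\Phi_j$ at fixed $X$ is
$\delta\Phi_j-\partial_a\Phi_j\,\delta X^a$, and so
\begin{equation}\label{varwave}
\delta\!\int\cL=\int J\sum_j\Box\Phi_j\,
\big(\delta\Phi_j-\partial_a\Phi_j\,\delta X^a\big).
\end{equation}
If $\Box f_j=0$, the solution of (\ref{presc}) therefore has $\cE=0$. Since $X$
and $\Phi$ are invariants, diffeomorphic fields have the same $f$. This proves
(b).

Next take $f_2,\dots,f_n$ constant and $\Box f_1=y^r$, where $y$ is the linear
function of $X-X_0$ whose gradient at the base point is $k$. The bracket in
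(\ref{varwave}) is an operator of order $r$ on $\delta\psi$ with symbol
$\sigma_{\Phi_j}$. Integration by parts gives, at the base point,
$\cE^A=(-1)^rr!\,J\sigma^A_{\Phi_1}(k)\neq0$. This proves (a).

\smallskip
\emph{Part (c).} Every density $KJ$ is covariant and contains no metric.
Conversely let $\cL$ be energy-free. Choose a configuration with the given
jet and write its metric as $\gamma_{ab}(X)\,\ud X^a\ud X^b$. Keeping the
functions $\gamma_{ab}$ fixed, define for all nearby fields
\[
g[\psi]=\gamma_{ab}(X[\psi])\,\ud X^a[\psi]\,\ud X^b[\psi],\qquad
\cL_0[\psi]=\cL\big[g[\psi],\psi\big].
\]
Then $\cL_0$ is a density built from $\psi$ alone, and $K=\cL_0/J$ is an
invariant. A variation of $\psi$ changes $g[\psi]$ by $\Lie\xi g$, with
$\xi=\delta X^a\partial_a$ of compact support. This contributes
$-\int\xi_\mu\nabla_\nu\cT^{\mu\nu}=0$ to (\ref{var}). The Euler operator of
$\cL_0$ is thus $\cE[g[\psi],\psi]$, which by Proposition 1 equals that of
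$\cL$ near the given jet. \hfill$\square$

\medskip\noindent\textit{Example 1.}\\
By Proposition 2 neither a scalar $\phi$ nor a vector field $W^\mu$ has any
energy-free dynamics on its own. Together they have $N=d+1$. Put
\[
X^1=\phi,\qquad X^{a+1}=W^\mu D_\mu X^a\quad(a<d),\qquad
\Phi_1=W^\mu D_\mu X^d ,
\]
and use (\ref{wave}). For any smooth solution $f$ of the flat wave equation
on $\mathbb R^d$ the fields
\[
\phi=x^1,\qquad W=(x^2,\dots,x^d,f(x))
\]
have $X^a=x^a$ and $\Phi_1=f$. By (\ref{varwave}) they solve the equations of
motion globally, in any metric, with $T^{\mu\nu}=0$. Here, as in
Proposition 3, the waves follow the cones of $\eta_{ab}\,\ud X^a\ud X^b$.
Proposition 1 forbids the equations to involve $g$.

\section{Stress tensors vanishing on all solutions}

A stress tensor might be nonzero off shell and still vanish on every solution.
In \cite{So} this was excluded for minimally coupled scalars (and for
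couplings $f(\phi)R$ after a change of frame). For one vector field it was
excluded in spacetimes which are flat, nearly flat, or admit a covariantly
constant vector. Both proofs prescribe the Cauchy data freely. We make this
nondegeneracy assumption explicit. Some such assumption is needed, as
$L=A^\mu A_\mu$ shows, and it leaves out gauge theories and other constrained
systems.

Fix the metric near a point $x_0$, so that $\cE$ and $\cT$ are functions of
$x$ and of the jet of $\psi$. A \emph{formal solution} is an infinite jet at
which all $D_I\cE^A$ vanish. We call a formal solution $z_0$ at $x_0$
\emph{nondegenerate of order $s$} if $\cE$ has order $s$ near it and the
matrix $\sum_{|I|=s}k^I\,\partial\cE^A/\partial\psi_{B,I}$ is invertible at
$z_0$ for some covector $k$. If $\cL$ and $g$ are analytic, the
Cauchy--Kovalevskaya theorem realizes any finite part of a formal solution
near $z_0$ by an actual solution. The same is true whenever the Cauchy problem
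with conormal $k$ is locally solvable for smooth data. In these cases the word
``formal'' may be dropped below.

\head{Proposition 4}
Let $z_0$ be nondegenerate of order $s\geq2$, and let $T^{\mu\nu}$ vanish on
all formal solutions near $z_0$. Then
\begin{itemize}
\item[(a)] $T^{\mu\nu}$ contains derivatives of $\psi$ of order at least $s+2$;
\item[(b)] no connected neighbourhood of $x_0$ admits a nonzero Killing vector.
\end{itemize}

\noindent Proof.\\
We use the standard fact that nondegenerate systems have only trivial Noether
identities \cite{Ol}, and include its derivation. Take $k=\ud x^0$, and call
$\psi_{A,I}$ parametric if $I$ contains fewer than $s$ zeros. The functions
$D_I\cE^A$ can be solved successively for the other derivatives. Hence $x$, the
parametric derivatives of order at most $s+l$, and the $D_I\cE^A$ with
$|I|\leq l$ are coordinates on $(s+l)$-jets near $z_0$, for every $l\geq0$.

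Let $\cT$ have order at most $s+m$, $m\geq0$. By Hadamard's lemma
\[
\cT^{\mu\nu}=\sum_{|I|\leq m}M^{\mu\nu I}_A\,D_I\cE^A
\]
with smooth coefficients. Inserting this in (\ref{noether}) and integrating by
parts, we get $\int\cE^AQ_A(\xi)=0$ for all $\xi$ of compact support, where
\begin{equation}\label{Q}
Q_A(\xi)=\Lie\xi\psi_A+\tfrac12\sum_{|I|\leq m}(-1)^{|I|}
D_I\big(M^{\mu\nu I}_A\,\Lie\xi g_{\mu\nu}\big).
\end{equation}
So the adjoint of the linear operator $Q$ annihilates $\cE$ identically:
$\sum_Iq^I_{\alpha A}D_I\cE^A\equiv0$. Differentiating with respect to the
coordinate $D_I\cE^A$ shows that each $q^I_{\alpha A}$ vanishes on formal
solutions. By Hadamard's lemma so do its total derivatives, and hence so do
all the coefficients of $Q$.

Suppose now that $\Lie\xi g$ vanishes at a point $x$ near $x_0$, together with
its derivatives up to order $m$. Then (\ref{Q}) gives $\Lie\xi\psi=0$ at $x$
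for every formal solution near $z_0$. But $\Lie\xi\psi_A$ is
$\xi^\alpha\psi_{A,\alpha}$ plus terms without derivatives of $\psi$, and for
$s\geq2$ the $\psi_{A,\alpha}$ are parametric and can be varied freely.
Therefore $\xi(x)=0$.

A nonzero Killing vector is nonzero on a dense set, which proves (b). In normal
coordinates at $x_0$ the field
\[
\xi^\lambda=\delta^\lambda_0
-\tfrac12\Gamma^\lambda_{\beta\gamma,0}(x_0)\,x^\beta x^\gamma
\]
has $\xi(x_0)\neq0$, while $\Lie\xi g$ and its first derivatives vanish at
$x_0$. Thus $m\leq1$ is impossible, which proves (a). \hfill$\square$

\medskip
In particular, let $L=L(\psi,\nabla\psi,g,R_{\alpha\beta\mu\nu})$, and suppose
that the matrix
$k_\mu k_\nu\,\partial^2L/\partial\psi_{A;\mu}\partial\psi_{B;\nu}$ is
invertible for some $k$ and some values of $\psi,\nabla\psi$ at $x_0$. These
values extend to a nondegenerate formal solution with $s=2$, and $\cT$ has
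order at most three. So for any tensor fields and in any spacetime there are
formal solutions with $T^{\mu\nu}\neq0$.

The bound in (a) cannot be improved, and the possibility raised in \cite{So}
does occur.

\medskip\noindent\textit{Example 2.}\\
Let $X^a$ be the trace of the $a$-th power of $R^\mu{}_\nu$, $a=1,\dots,d$. For
$d\geq3$ the Ricci tensor at a point is arbitrary, so these functions have
generically independent differentials on jet space. By the Lemma $J\neq0$ for
generic metrics. On such metrics take one scalar field with
\[
\cL=-\tfrac12J\,\eta^{ab}\,\partial_a\phi\,\partial_b\phi .
\]
Eq.~(\ref{varwave}) applies, with $X$ now depending on the metric. It gives the
hyperbolic equation $\cE=J\,\Box\phi=0$, of order $s=2$, and
\[
\tfrac12\int\cT^{\mu\nu}\delta g_{\mu\nu}
=-\int\cE\,\partial_a\phi\,\delta X^a .
\]
Since $\delta X^a$ is of second order in $\delta g$, the stress tensor is a
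second order linear operator applied to $\cE\,\partial_a\phi$. It vanishes on
every solution and has order at most $4=s+2$ in $\phi$. By Proposition 2(a) it
is not identically zero. In agreement with (b), $J$ vanishes on any metric
with a Killing vector.

\section{Lagrangians regular at zero field}

Suppose that an energy-free $\cL$ is defined and smooth for all jets.
Integrating $\frac{\ud}{\ud t}\cL[g,t\psi]$ from $0$ to $1$ and using
Proposition 1, we find
\begin{equation}\label{split}
\cL[g,\psi]=\cL[g,0]+\cL_0[\psi]+\text{divergence},\qquad
\cL_0[\psi]=\int_0^1\psi_A\,\cE^A[t\psi]\,\ud t .
\end{equation}
Here $\cL_0$ is a scalar density which contains no metric. Thus metric
independence of the density, given in \cite{So} as a sufficient condition for
$T^{\mu\nu}\equiv0$, is also necessary up to a divergence and a purely
gravitational term. If the stress tensor vanishes at $\psi=0$, then
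$\nabla_\nu T^{\mu\nu}\equiv0$ implies $T^{\mu\nu}\equiv0$ for all field
contents and dimensions. For one field $A_\mu$ with $d$ even,
Proposition 2(c) gives in addition $\cL_0=0$. Hence $\cL-\cL[g,0]$ is a
divergence with zero stress tensor, which is the conclusion conjectured in
\cite{So} for $d>4$.

Formula (\ref{split}) also shows that the singularities of the Lagrangians
in Proposition 3 cannot always be avoided. Let all the fields be covariant
tensors of positive rank; we follow the argument of \cite{NS}. Under dilations
each jet variable has a positive weight, equal to its number of indices, and
$\cL_0$ has weight $d$. A smooth function with such a homogeneity is a
polynomial \cite[24.1]{KMS}, and each of its terms carries $d$ indices. The
only equivariant linear maps from covariant tensors of rank $d$ to $d$-forms
are the multiples of antisymmetrization. So $\cL_0\,\ud^dx$ is an exterior
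polynomial in the totally antisymmetric parts of the fields and their exterior
derivatives. For a symmetric field $h_{\mu\nu}$ this forces $\cE\equiv0$,
although $N>d$. Such a field can propagate without energy, but only with a
Lagrangian which is not smooth on the whole jet space.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Write $\Lie\xi\psi_A=\xi^\alpha\psi_{A,\alpha}
+Z_A{}^\beta{}_\alpha\,\xi^\alpha{}_{,\beta}$, where $Z$ is linear in $\psi$.
Since $\cL$ is a scalar density, for $\xi$ of compact support
\begin{equation}\label{noether}
\int\Big(\cE^A\Lie\xi\psi_A+\tfrac12\cT^{\mu\nu}\Lie\xi g_{\mu\nu}\Big)=0 .
\end{equation}
Integration by parts gives the local form of this Noether identity,
\begin{equation}\label{noetherloc}
\nabla_\nu\cT_\alpha{}^\nu\equiv\cE^A\psi_{A,\alpha}
-D_\beta\big(\cE^AZ_A{}^\beta{}_\alpha\big).
\end{equation}
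Let $\delta_h$ and $\delta_\chi$ denote the variations along $\delta g=h$ and
$\delta\psi=\chi$. They commute, so for $h$ and $\chi$ of compact support
\begin{equation}\label{recip}
\int\chi_A\,\delta_h\cE^A=\tfrac12\int h_{\mu\nu}\,\delta_\chi\cT^{\mu\nu}.
\end{equation}
The Euler operator of a scalar density is covariant. Infinitesimally,
\begin{equation}\label{cov}
\Lie\xi\cE=\delta_h\cE+\delta_\chi\cE\qquad\text{for }
h=\Lie\xi g,\quad\chi=\Lie\xi\psi .
\end{equation}

The following statement is of a kind familiar in the theory of differential
invariants (cf.~\cite{KL}). We give a direct proof.

\head{Lemma}
Let $P_1,\dots,P_n$, $n\leq d$, be differential functions with no explicit
dependence on $x$. If the total gradients $D_\mu P_j$ are linearly dependent
at all jets of an open set, then the differentials of the $P_j$ on jet space
are linearly dependent at all these jets. In particular, $D_\mu P\equiv0$
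implies that $P$ is locally constant.

\medskip\noindent Proof.\\
By continuity it suffices to work where the rank $l<n$ of the gradients is
locally constant. After relabelling, the first $l$ gradients are independent
and
\[
D_\mu P_{l+1}\equiv\sum_{j\leq l}a_j\,D_\mu P_j
\]
with differential functions $a_j$. Fix a configuration. On it $P_{l+1}$ is
locally a function of $P_1,\dots,P_l$, and the $a_j$ are the partial
derivatives of that function. As $l<d$, there is a nonvanishing vector field
$Y$ annihilating $P_1,\dots,P_l$, and hence also the $a_j$. Vary the displayed
identity and contract with $Y^\mu$. The result is
\[
Y^\mu D_\mu\Big(\delta P_{l+1}-\sum_{j\leq l}a_j\,\delta P_j\Big)=0
\]
for all variations of the fields. The bracket is a linear differential
operator $M$ acting on the variation. If $M$ were nonzero, with principal
symbol $\sigma(k)$, the left side would have the nonzero principal symbol
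$(Y^\mu k_\mu)\sigma(k)$. Hence $M=0$. Its coefficients are the components of
$\ud P_{l+1}-\sum a_j\,\ud P_j$ on jet space, which proves the claim.
\hfill$\square$

\end{document}
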